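\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Et}{\widetilde E}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
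\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{Defi}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}

\begin{document}
\title[Hecke $L$-values modulo $p$ in a $\ZZ_q^2$-extension]{Non-vanishing modulo $p$ for two thirds of the Hecke $L$-values in a $\ZZ_q^2$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ne q$ be primes and let $\Psi$ be a critical Hecke character of an imaginary quadratic field $K$. We study the $p$-adic valuation of the algebraic $L$-value of $\Psi\kappa$, where $\kappa$ runs over the finite-order characters of the $\ZZ_q^2$-extension of $K$. When $q$ splits, the valuation equals a constant $C_\Psi$ as soon as one conductor exponent of $\kappa$ exceeds twice the other by a fixed amount. This accounts for two thirds of all characters, ordered by conductor. For arbitrary $q$, the valuation equals $C_\Psi$ for $\gg q^{5n/3}$ characters of order $q^n$. If $p$ splits and is prime to the conductor of $\Psi$, then $C_\Psi=0$.
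\end{abstract}
\maketitle

\section{Introduction}

Fix two different primes $p$ and $q$. When an $L$-function is twisted by characters of $q$-power conductor, the $p$-adic valuation of a critical value is expected to be the same for most twists. For Dirichlet $L$-functions this is a theorem of L.~Washington \cite{Was}. W.~Sinnott \cite{Sin} gave a second proof, in which a trace over Galois conjugates turns divisibility by $p$ into an impossible relation between rational functions over a finite field.

Over an imaginary quadratic field $K$ the tower has Galois group $\Gamma\simeq\ZZ_q^2$, and most results concern quotients of rank one. For split $q$, J.~Lamplugh \cite{Lam} carried Sinnott's method over to the $\ZZ_q$-extension ramified at a single prime. T.~Tanaka \cite{Tan} recently extended this to all critical weights, for class number one and split $p,q\ge5$. In the anticyclotomic tower, H.~Hida \cite{Hid}, M.-L.~Hsieh \cite{Hsi} and W.~He \cite{He} determine the valuation for infinitely many twists. For self-dual characters, all but finitely many twists of root number $+1$ are treated by T.~Finis \cite{Fin} and in \cite{BHKO,BHTY}.

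The whole group $\Gamma$ was considered by D.~Kundu and A.~Lei. Their Theorem~A in \cite{KL} states that the valuation is constant on a Zariski dense set of characters. They assume that $p$ and $q$ are odd and split, that the primes above $q$ are principal, that the conductor is prime to $pq$, and that $q$ does not divide the corresponding ray class number. A Zariski dense set can be arbitrarily sparse. We replace it by an explicit set of density $2/3$, and we prove a quantitative form of Zariski density under none of these assumptions.

Let $\Psi$ be a Hecke character of $K$ of infinity type $(k,-r)$, with $k\ge1$ and $r\ge0$. With the period $\Omega$ of \S\ref{S:basic}, put
\[
\Lalg(\Psi)=(k-1)!\left(\frac{2\pi}{\sqrt{|d_K|}}\right)^{r}\frac{L(\overline\Psi,k-r)}{\Omega^{k+r}},
\]
where the $L$-function is primitive. Write $\widehat\Gamma$ for the group of finite-order characters of $\Gamma$.

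\begin{lthm}\label{thmA}
Let $K$, $\Psi$ and $p\neq q$ be arbitrary. There is a rational number $C_\Psi$ such that $\ord_p\Lalg(\Psi\kappa)\ge C_\Psi$ for all but finitely many $\kappa\in\widehat\Gamma$, and such that the equality
\begin{equation}\label{eq:good}
\ord_p\Lalg(\Psi\kappa)=C_\Psi
\end{equation}
holds in the following cases.
\begin{itemize}
\item[(i)] Suppose that $q$ splits as $\fq\bar\fq$. There is a constant $c$ such that \eqref{eq:good} holds for every $\kappa$ whose conductor $\fq^m\bar\fq^n$ satisfies
\[
\max(m,n)\ge2\min(m,n)+c.
\]
These characters have density $2/3$ when $\widehat\Gamma$ is ordered by the norm of the conductor.
\item[(ii)] Whether $q$ is split, inert or ramified, \eqref{eq:good} holds for $\gg q^{5n/3}$ characters of order $q^n$, for all large $n$.
\end{itemize}
\end{lthm}

At ordinary primes the constant can be computed.

\begin{lthm}\label{thmB}
If $p$ splits in $K$ and is prime to the conductor of $\Psi$, then $C_\Psi=0$.
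\end{lthm}

\begin{rem}
A curve in $\mathbb G_m^2$ contains $O(q^n)$ points of order $q^n$, so Theorem~\ref{thmA}(ii) implies Zariski density. Theorem~B of \cite{KL} concerns the case $r=0$, under an additional hypothesis on a character sum. Our normalization differs from theirs by a factor independent of $\kappa$. We use no result of \cite{KL}.
\end{rem}

\subsection*{Outline of proofs}
We describe the argument for Theorem~\ref{thmA}(i) with $m>n$. As in \cite{Sin,Lam}, we take a trace. In rank two this leaves a sum over the kernel of $\kappa$, which has about $D=q^n$ terms. If \eqref{eq:good} fails, we obtain a relation $\sum_\eta f_\eta(\eta P)=0$ at about $N=q^{m-n}$ torsion points $P$ of an elliptic curve. Here the $\eta$ are finitely many $q$-adic units and each $f_\eta$ has $O(D)$ poles. We have to exclude such a relation as soon as $N/D$ is large. There are four steps.
\begin{itemize}
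\item[(1)] Bound the base loci of linear systems on a power $A$ of the curve (\S\ref{S:interp}).
\item[(2)] Map the poles to $A$, and show that a relation places them on positive-dimensional subvarieties of small total degree (Lemma~\ref{lem:cover}).
\item[(3)] Show that this is impossible, because the poles contain a $q$-adic curve whose tangent direction varies (Proposition~\ref{prop:nocover}).
\item[(4)] Express the $L$-values modulo $p$ through rational functions (\S\ref{S:L}), and derive the relation (\S\ref{S:A}).
\end{itemize}
Step (3) is the main new point. The estimates of step (1) are of a kind due to M.~Chardin and P.~Philippon \cite{CP,Phi}, and we include proofs. The division into two cases in step (3) is modelled on the broad--narrow analysis of J.~Bourgain and L.~Guth \cite{BG}. For $r>0$ the Eisenstein--Kronecker series are not meromorphic, a difficulty in \cite{KL} that is pointed out in \cite{Tan}. Like Tanaka, we overcome it with an isogeny of $p$-power degree. The computation proving Theorem~\ref{thmB} is close to \cite[\S2]{Tan}.

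\begin{rem}
One cannot have \eqref{eq:good} for all but finitely many $\kappa$ in general, since a root number can force infinitely many anticyclotomic twists to vanish. The natural expectation is that \eqref{eq:good} holds with density one. We do not prove this. For $n\le m\le2n$ our relation has at least as many poles as evaluation points, up to a constant, and the method gives nothing for an individual character.
\end{rem}

\section{Basic notions}\label{S:basic}

Fix embeddings of $\overline\QQ$ in $\CC$ and in $\overline\QQ_p$, with $\ord_p(p)=1$. Let $\cO$ be the ring of integers of $K$, let $\mu_K=\cO^\times$, and put $\cO_q=\cO\otimes\ZZ_q$ and $K_q=K\otimes\QQ_q$. Choose an elliptic curve $E/\overline\QQ$ with $E(\CC)\simeq\CC/\cO$, and a Weierstrass equation for it with good reduction at the chosen place. Let $\Omega\cO$ be the period lattice of the invariant differential $dz$ of this equation. We write $\Et$ for the reduction of $E$ over $\overline\FF_p$, and identify $E[q^\infty]$ with $\Et[q^\infty]$.

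The letter $\fr$ denotes either $q\cO$ or, if $q$ splits, one of the primes above $q$. Let $\cO_\fr$ be the $\fr$-adic completion of $\cO$, and put $K_\fr=\cO_\fr\otimes\QQ$ and
\[
U=1+q^2\cO_q=\exp(q^2\cO_q),\qquad U_\fr=\{u\in\cO_q^\times:u\equiv1\bmod\fr^2\}.
\]
Then $U\subseteq U_\fr$ and $U_\fr\cap\mu_K=1$. If $\fc$ divides a power of $q$ and $u\in\cO_q^\times$, then $[u]$ denotes the class in the ray class group $\Cl(\fc)$ of any $\alpha\cO$ with $\alpha\equiv u\bmod\fc$. In the limit, $u\mapsto[u]$ embeds $U$ as an open subgroup of $\Gamma$.

Let $\ff$ be the prime-to-$q$ part of the conductor of $\Psi$. For $\kappa\in\widehat\Gamma$, write the conductor of $\Psi\kappa$ as $\ff\fc(\kappa)$. Then
\[
\Psi\kappa(\alpha\cO)=\alpha^k\bar\alpha^{-r}\epsilon(\alpha)^{-1}\epsilon_\kappa(\alpha)^{-1},
\]
where $\epsilon$ is a character modulo $\ff$ and $\epsilon_\kappa(u)=\epsilon_1(u)\kappa([u])^{-1}$ is a character of $\cO_q^\times$ of conductor $\fc(\kappa)$. Note that $L(\overline{\Psi\kappa},k-r)=L((\Psi\kappa)^{-1},0)$.

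Several statements below concern a \emph{sequence} of data, whose index is suppressed. There $O(\cdot)$, $\ll$ and $\asymp$ denote bounds uniform along the sequence, and $o(\cdot)$ refers to the limit along it. Finitely many terms may always be discarded.

\section{Interpolation on powers of an elliptic curve}\label{S:interp}

Let $A=\Et^g$, embedded in $\mathbb P^n$ as a Segre product of plane cubics, and let $\cL=\cO_A(1)$. This embedding is projectively normal. In this section the constants depend only on $A$, and $x$ is a positive integer.

\begin{Defi}
For a closed set $Y\subseteq A$ with irreducible components $Y_i$ and a real $t\ge1$, put
\[
\|Y\|_t=\sum_i\deg(Y_i)\,t^{\dim Y_i}.
\]
For $S\subseteq A$, let $\cl S_x$ be the intersection of the supports of all effective divisors that contain $S$ and are algebraically equivalent to $\cL^x$. It is $A$ if there are none.
\end{Defi}

The operation $S\mapsto\cl S_x$ preserves inclusions, is idempotent, and commutes with translations.

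\begin{Lemma}\label{lem:bez}
Let $V\subseteq\mathbb A^n$ be defined by polynomials of degree at most $x$, and let $z$ be an isolated point of $V$. Some polynomial of degree at most $nx$ vanishes on $V\setminus\{z\}$ and not at $z$.
\end{Lemma}

\begin{proof}
Take $n$ general linear combinations $F_1,\dots,F_n$ of the equations, so that $z$ is an isolated common zero. Write
\[
F_i(\mathbf t)-F_i(\mathbf y)=\sum_ja_{ij}(\mathbf t,\mathbf y)(t_j-y_j),\qquad\deg a_{ij}<x,
\]
and put $J=\det(a_{ij})$. Regard $\mathbf y$ as the coordinates in the finite local algebra $\mathcal B=\cO_{\mathbb A^n,z}/(F_1,\dots,F_n)$. For $v\in V\setminus\{z\}$, Cramer's rule shows that $J(v,\mathbf y)$ kills every $v_j-y_j$. One of these is a unit, so $J(v,\mathbf y)=0$ in $\mathcal B$. On the other hand, $J(z,\mathbf y)$ is the determinant of a matrix expressing the regular sequence $(F_i)$ in terms of a regular system of parameters. Such a determinant generates the socle of $\mathcal B$ \cite[\S2.3]{BH}, so it is non-zero. Apply to $J(\mathbf t,\mathbf y)$ a linear form on $\mathcal B$ that does not kill $J(z,\mathbf y)$.
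\end{proof}

\begin{Lemma}\label{lem:closure}
Let $S\subseteq A$ be closed.
\begin{itemize}
\item[(i)] The set $\cl S_x$ is cut out in $A$ by forms of degree $x+1$.
\item[(ii)] If $S$ is finite and $z\in S$ is isolated in $\cl S_x$, then $z\notin\cl{S\setminus\{z\}}_{x'}$ for some $x'\ll x$.
\item[(iii)] We have $\|\cl S_x\|_x\ll\|S\|_x$.
\item[(iv)] If $S$ is a finite subgroup, then $\cl S_x$ is a subgroup, and its identity component $B$ satisfies $\|B\|_x\ll|B\cap S|$.
\end{itemize}
\end{Lemma}

\begin{proof}
A line bundle algebraically equivalent to $\cL$ is a translate of $\cL$, so it has no base points. Hence a divisor as in the definition which misses a given point can be completed to a member of $|\cL^{x+1}|$ that still misses it. This gives (i). Part (ii) follows from (i) and Lemma~\ref{lem:bez}, in an affine chart containing $S$.

For (iii), put $W=\cl S_x$ and let $h$ denote Hilbert functions. Then $h_W(x)=h_S(x)$. An irreducible variety of codimension $j$ in its linear span has degree greater than $j$. Applied to Veronese images, this gives $h_Y(x)\le\|Y\|_x+\dim Y$ for irreducible $Y$. Thus $h_W(x)\ll\|S\|_x$.

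Work in an affine chart meeting every component of $W$, and let $W_d$ be the union of the components of dimension $d$. Take $d$ general linear forms and require each to lie in a general set of $x$ scalars. These equations of degree $x$ cut out on $W$ a set with at least $x^d\deg W_d$ isolated points. By Lemma~\ref{lem:bez}, $h_W(cx)\ge x^d\deg W_d$ for an integer $c\ll1$. Finally $h_W(cx)\le c^nh_W(x)$. Indeed, $h_W$ counts the standard monomials for a graded order, and these are preserved by the map $(\alpha_j)\mapsto(\lfloor\alpha_j/c\rfloor)$ on exponents. This proves (iii).

In (iv), $W$ is stable under $S$. So for $y\in W$ we have $W+y=\cl{S+y}_x\subseteq W$, and equality holds because $A$ is noetherian. Hence $W$ is a group. It contains $[S:B\cap S]$ cosets of $B$, and we apply (iii).
\end{proof}

We also recall that $A$ has only finitely many abelian subvarieties $B$ of bounded degree. Indeed, $B$ is the image of a Rosati-symmetric idempotent with denominator dividing $(\deg B)^2$, and such idempotents have bounded norm.

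\section{An independence result for functions of large degree}\label{S:indep}

Fix $\fr$ and a finite set $\cM\subset\cO_\fr^\times$ with $\cM\cap K=\{1\}$. We assume that each element of $\cM$ has a positive power that lies in $K^\times$ and is prime to $q$.

Consider a sequence of triples $(a,\xi,Q)$, where $a\ge1$, $\xi\in q^2\cO_q\setminus\ZZ_q$, and $Q\in\Et[q^\infty]$ has annihilator divisible by $\fr^a$. Put $N=\Nm\fr^a$, let $D=q^b$ be the order of $\xi Q$, and write $\ZZ_q[\xi]=\ZZ_q+q^\ell\cO_q$. We assume that
\begin{equation}\label{eq:H}
D=o(N),\qquad|\cO\xi Q|\gg D^2,\qquad\fr^a\subseteq q^{\ell-O(1)}\cO.
\end{equation}
These conditions survive if $a$ is decreased by a bounded amount, or if $Q$ is multiplied by a unit.

\begin{Th}\label{thm:indep}
There is a sequence of elements $u\in U$ such that no subsequence admits functions $f_\eta\in\overline\FF_p(\Et)$, for $\eta\in\cM$, with all of the following properties.
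\begin{itemize}
\item[(a)] Each $f_\eta$ has $O(D)$ poles, all of order $O(1)$ and none in $\Et[\fr^a]$.
\item[(b)] For some point $z_*$ of order prime to $q$, the function $f_1$ has a pole at $z_*+\exp(t\xi)uQ$ for every $t\in\ZZ_q$.
\item[(c)] For all $P\in\Et[\fr^a]$ we have $\sum_{\eta\in\cM}f_\eta(\eta P)=0$.
\end{itemize}
\end{Th}

\subsection{An auxiliary abelian variety}
The algebra $K_\fr$ is a field or is $\QQ_q^2$. Choose a $K$-subalgebra $L\subset K_\fr$ of finite dimension $g\ge2$ containing $\cM$, which is accordingly a number field or the square of one. The ideal $\mathfrak R=\cO_L\cap\fr\cO_\fr$ satisfies $\mathfrak R^a=\cO_L\cap\fr^a\cO_\fr$, and this has index $N$ in $\cO_L$. After decreasing $a$ by a bounded amount, we may write $\fr^a=\nu\cO$ and $\mathfrak R^a=\vartheta\cO_L$. By the unit theorem we may arrange that
\[
|\sigma(\vartheta)|^2\asymp X:=N^{1/g}\qquad\text{for all }\sigma:L\to\CC.
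\]
When $L$ is a square, this uses that the two factors of $\mathfrak R$ have the same norm. Put $\Sigma=\Et[\fr^a]$, $A=\Et^g$ and $\|Y\|=\|Y\|_X$.

Fix a $K$-basis $\omega_1,\dots,\omega_g\in\cO_L$ of $L$ and an integer $n_0$ prime to $q$, such that $n_0\cO_L\subseteq\bigoplus\cO\omega_j$ and $n_0/\eta\in\cO_L$ for all $\eta\in\cM$. For $\alpha\in\cO_L$, the coordinates of $n_0\alpha$ define a homomorphism $\mathbf j(\alpha):\Et\to A$. Put
\[
\iota_\eta=\mathbf j\Big(\frac{n_0\nu}{\eta\vartheta}\Big),\qquad\iota=\iota_1,\qquad C=\iota(\Et).
\]
Let $\Theta:A\to A$ be the isogeny given by the matrix of multiplication by $n_0\vartheta$. Then
\begin{equation}\label{eq:Theta}
\Theta\circ\iota_\eta=\mathbf j(n_0^2/\eta)\circ\nu.
\end{equation}
Let $\psi:A\to\Et^{g-1}$ be the composite of $\Theta$ with a fixed matrix over $\cO$ of rank $g-1$ that kills $\mathbf j(1)$. The identity component of $\ker\psi$ is $C$.

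\begin{Lemma}\label{lem:aux}
If the bounded amount by which $a$ was decreased is large enough, the following hold.
\begin{itemize}
\item[(i)] We have $\ker\iota\subseteq\Et[n_0^2]$ and $\deg\iota_\eta^*\cL\ll N/X$. Moreover $\iota_\eta(\eta P)=\iota(P)$ for $P\in\Sigma$.
\item[(ii)] If $\eta\ne1$, $u\in U$ and $z_*$ has order prime to $q$, then $\iota(z_*+uQ)\notin\iota_\eta(\Et)$.
\item[(iii)] If $Y\subseteq A$ is closed and $\|Y\|=o(N)$, then $|Y\cap C|\ll\|Y\|$. In particular $C\not\subseteq Y$.
\item[(iv)] An abelian subvariety $B$ satisfies $|B\cap\iota\Sigma|\deg\Theta(B)\ll\|B\|$. If $C\not\subseteq B$, then also $|B\cap C|\deg\psi(B)\ll\|B\|$.
\end{itemize}
The implied constants do not depend on $Y$ or $B$.
\end{Lemma}

\begin{proof}
(i) Above each prime of $K$ there is a prime of $L$ at which $\nu/\vartheta$ is a unit. So the ideal generated by the entries of $\iota$ divides $n_0^2$. The entries of $\iota_\eta$ have norm $O(N/X)$, which bounds the degree. If $\eta'\in\cO$ is congruent to $\eta$ modulo $\fr^a$, then $\alpha=(n_0\eta'/\eta-n_0)/\vartheta$ lies in $\cO_L$. Hence $\iota_\eta\circ\eta'-\iota=\mathbf j(\alpha)\circ\nu$ kills $\Sigma$.

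(ii) Since $\eta\notin K$, some linear form over $\cO$ kills $\mathbf j(n_0^2/\eta)$ and not $\mathbf j(n_0^2)$. By \eqref{eq:Theta}, $\iota(z)\in\iota_\eta(\Et)$ therefore implies $n_1\nu z=0$ for a fixed integer $n_1\ne0$. But $n_1\nu Q\ne0$ once $a$ has been decreased enough.

(iii) The entries of $\Theta$ and $\psi$ have norm $O(X)$. Let $\cL'$ be the pull-back of $\cO(1)$ by either map. The parallelogram law for pull-backs shows that $\cL^x\otimes\cL'^{-1}$ is ample for some $x\ll X$. After increasing $x$ by one, it is a product of two ample bundles and so has no base points. Thus $\ker\Theta$ and $\ker\psi$ are cut out by forms of degree $O(X)$. By B\'ezout's inequality, an irreducible $Y$ meets either kernel in $O(\|Y\|)$ isolated points. If $C\subseteq Y$, the $N$ points of $\iota\Sigma\subseteq\ker\Theta$ give $N\ll\|Y\|$, which is excluded. So $C\not\subseteq Y$, and the points of $Y\cap C$ are isolated in $Y\cap\ker\psi$.

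(iv) The degree of $\cL'$ on $B$ is $O(\|B\|)$. Apply the projection formula.
\end{proof}

We shall use Lemma~\ref{lem:closure} with $x=\lfloor X/\Lambda\rfloor$, for constants $\Lambda\ge1$. Let $Y$ be irreducible of positive dimension, with $\|Y\|=O(D)$. Cutting $Y$ with a divisor and applying Lemma~\ref{lem:aux}(iii), we find that
\begin{equation}\label{eq:cut}
Y\not\subseteq\cl S_x\quad\Longrightarrow\quad|Y\cap\cl S_x\cap C|\ll\|Y\|/\Lambda,
\end{equation}
with a constant independent of $Y$, $S$ and $\Lambda$.

\subsection{The choice of $u$}
From now on we identify $\Et[q^\infty]$ with its image under $\iota$. Let $G$ be the largest subgroup of the cyclic group $\ZZ\xi Q$ that is stable under $\xi$, and let $q^\beta$ be its index.

\begin{Lemma}\label{lem:u}
One can choose $u\in U$ so that $|B\cap uG|=o(\|B\|)$, uniformly over the abelian subvarieties $B\ne0$ of $A$.
\end{Lemma}

\begin{proof}
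By the second condition of \eqref{eq:H}, the subgroup of order $q^s$ of $\ZZ\xi Q$ has annihilator contained in $q^{s-O(1)}\cO_q$. So any element of $\cO_q$ that preserves this subgroup lies in $\ZZ_q+q^{s-O(1)}\cO_q$. In particular $|G|\ll q^\ell$. By the third condition, $G'=G\cap\Sigma$ has bounded index in $G$, and it suffices to treat $G'$.

Fix $\Delta\ge1$, and suppose that $|B\cap uG'|\ge\|B\|/\Delta$. By Lemma~\ref{lem:aux}(iv), both $\deg\Theta(B)$ and the index of $B\cap uG'$ in $B\cap\Sigma$ are $O(\Delta)$. Since $\Theta(B)$ determines $B$, there are $O_\Delta(1)$ possibilities for $B$. If $u$ and $u'$ give the same $B$, then $uG'\cap u'G'$ has order $q^s\gg_\Delta\|B\|\ge X$. Then $u/u'$ preserves the subgroup of order $q^s$ of $G'$, so it lies in $\ZZ_q+q^{s-O(1)}\cO_q$. Hence the Haar measure of the set of such $u$ tends to $0$. Now let $\Delta$ tend to infinity sufficiently slowly.
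\end{proof}

We replace $Q$ by $uQ$, so that
\begin{equation}\label{eq:G}
|B\cap G|=o(\|B\|)\qquad\text{uniformly in }B\ne0.
\end{equation}
Suppose, for a contradiction, that functions $f_\eta$ as in Theorem~\ref{thm:indep} exist along a subsequence, and pass to it. Put
\[
z(t)=\iota(z_*)+\exp(t\xi)Q,\qquad Z=\{z(t):t\in\ZZ_q\}\subset C.
\]

\subsection{Covering the poles}

\begin{Lemma}\label{lem:cover}
The set $Z$ lies in a closed set $Y$ without isolated points such that $\|Y\|=O(D)$.
\end{Lemma}

\begin{proof}
Let $S$ be the union over $\eta$ of the images under $\iota_\eta$ of the poles of $f_\eta$. Then $Z\subseteq S$ and $|S|=O(D)$. We show that if some $z_0\in Z$ is isolated in $\cl S_x$, then $x\gg X$. Granting this, take $x=\lfloor X/\Lambda\rfloor$ for a large constant $\Lambda$. By Lemma~\ref{lem:closure}(iii), the union of the positive-dimensional components of $\cl S_x$ is then the required set.

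Let $z_0$ be isolated. By Lemma~\ref{lem:closure}(i),(ii) and translation, there is $x'\ll x$ with the following property. For each $T\in\Sigma$, some form $s_T$ of degree $x'$ vanishes on $(S\setminus\{z_0\})-T$ and not at $z_0-T$. Replacing $s_T$ by a bounded power, we make its orders of vanishing at least the orders of the poles. Consider the rational sections
\[
g_{\eta,T}=f_\eta(\,\cdot+\eta T)\;\iota_\eta^*s_T\qquad\text{of}\qquad\iota_\eta^*\cL^{x'}.
\]
By Lemma~\ref{lem:aux}(i),(ii), $g_{\eta,T}$ is regular for $\eta\ne1$. The section $g_{1,T}$ has a non-zero polar divisor of bounded degree, supported on $\iota^{-1}(z_0-T)$.

Evaluation at the points $\eta P$ sends sections of $\iota_\eta^*\cL^{x'}$ to the sum of fibres $\bigoplus_{P\in\Sigma}\cL^{x'}|_{\iota P}$, which does not depend on $\eta$. By (c), applied to $P+T$, the images of the $g_{\eta,T}$ add up to zero. So the images of all the $g_{1,T}$ lie in a single space of dimension at most
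\[
\sum_{\eta\ne1}h^0(\iota_\eta^*\cL^{x'})\ll xN/X.
\]
Choose $\gg N$ values of $T$ such that the polar divisors of the $g_{1,T}$ have total degree at most $N/2$. These divisors are disjoint, so a non-trivial linear combination of the chosen sections is non-zero. It has at most $N/2+O(xN/X)$ zeros. Thus either $xN/X\gg N$, or no such combination vanishes on $\Sigma$. In the second case the images are linearly independent, and again $xN/X\gg N$.
\end{proof}

\subsection{The poles admit no such cover}
For $0\le j\le b$ and $z=z(t)$, define the \emph{arc of level $j$} through $z$ and its \emph{tangent group} by
\[
I_j(z)=\{z(t'):t'\equiv t\bmod q^j\},\qquad T_j(z)=\ZZ q^j\exp(t\xi)\xi Q.
\]
Since $\exp(t\xi)-1\in t\xi\cO_q^\times$, the point $z(t)-z(t')$ has the same order as $(t-t')\xi Q$. Hence $|Z|=D$ and $|I_j(z)|=|T_j(z)|=q^{b-j}$. Two arcs are nested or disjoint. Let $\delta(z,z')$ be the largest level of an arc containing $z$ and $z'$, and put $j_0=\lfloor\beta/2\rfloor+1$. Lemma~\ref{lem:cover} forces $D\gg X$, so $b\ge1$ and $j_0\le b$.

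\begin{Lemma}\label{lem:arcs}
Let $z,z'\in Z$.
\begin{itemize}
\item[(i)] If $j\ge j_0$, then $I_j(z)=z+T_j(z)$.
\item[(ii)] We have $T_j(z)\cap T_j(z')=T_{\max(j,\beta-\delta(z,z'))}(z)$. In particular $T_\beta(z)=G$.
\item[(iii)] All the groups $T_{j_0}(z)$ lie in one group $T^*$ of order at most $D$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $Q'=\xi Q$. By the definition of $\beta$, we have $q^i\xi Q'\in\ZZ Q'$ if and only if $i\ge\beta$, and in that case $\ZZ q^iQ'$ is stable under $\xi$. In (i) and in the formula of (ii) we may take $z=z(0)$.

If $q^j\mid t$ and $m\ge2$, then $\ord_q(t^m/m!)\ge2j-1\ge\max(j,\beta)$. So every term of
\[
z(t)-z(0)=\sum_{m\ge1}\frac{t^m}{m!}\xi^{m-1}Q'
\]
lies in $T_j(z)$. Comparing cardinalities gives (i).

As $\xi^m\in q^{2m}\ZZ_q+q^{2m-2}\ZZ_q\xi$ for $m\ge1$, we have $\exp(t\xi)=v_1+tv_2\xi$ with $v_1,v_2\in\ZZ_q^\times$. So $q^i\exp(t\xi)Q'$ lies in $\ZZ Q'$ exactly when $i+\ord_qt\ge\beta$, which gives (ii). For (iii), take $T^*=q^{j_0}\ZZ_q[\xi]Q'$. It contains $T_{j_0}(z(0))$ with index at most $q^{\max(\beta-j_0,0)}\le q^{j_0}$.
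\end{proof}

The next result contradicts Lemma~\ref{lem:cover}, and so completes the proof of Theorem~\ref{thm:indep}.

\begin{Prop}\label{prop:nocover}
If $Y$ is closed, has no isolated points and satisfies $\|Y\|=O(D)$, then $|Y\cap Z|=o(D)$.
\end{Prop}

\begin{proof}
Suppose not. Let $d\ge1$ be maximal such that, along some subsequence, there are closed sets $Y$ of pure dimension $d$ with $\|Y\|\ll D\ll|Y\cap Z|$. Pass to this subsequence and these sets.

Distribute the points of $Y\cap Z$ among the components $Y_i$, obtaining disjoint sets $S_i\subseteq Y_i\cap Z$. Discard the components for which $|S_i|/\|Y_i\|$ is below a small constant. Then
\[
|S_i|\gg\|Y_i\|\ge X,\qquad\sum_i|S_i|\gg D.
\]
Let $s_i$ be the largest level of an arc containing more than half of $S_i$, and let $S_i^*$ be the part of $S_i$ in that arc. Then $s_i<b$, and every arc of level $s_i+1$ omits at least half of $S_i$. Fix an integer $e\ge1$. Call $i$ \emph{broad} if $s_i\le\beta-j_0-e$, and \emph{narrow} otherwise.

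\smallskip
\emph{Step 1: the sets $S_i^*$ with $i$ narrow have $o(D)$ points in total.}
In this step the constants may depend on $e$. For narrow $i$ we have $s_i\ge j_0-e-1$. So there is $z_i\in S_i^*$ with $|S_i\cap I_{j_0}(z_i)|\gg\|Y_i\|$. By Lemma~\ref{lem:arcs}(i), the variety $Y_i-z_i$ contains $\gg\|Y_i\|$ points of $T^{(i)}=T_{j_0}(z_i)$.

Take $x=\lfloor X/\Lambda\rfloor$ with $\Lambda$ a large constant. Then \eqref{eq:cut} gives $Y_i-z_i\subseteq\cl{T^{(i)}}_x$. Hence the identity component $B_i$ of this group is non-zero, and Lemma~\ref{lem:closure}(iv) gives $\|B_i\|\ll|B_i\cap T^{(i)}|$.

All the $B_i$ lie in the identity component $B^*$ of $\cl{T^*}_x$, and $\|B^*\|\ll D$. So $C\not\subseteq B^*$, the map $\psi$ has finite kernel on $B^*$, and $\psi(B_i)$ determines $B_i$. By Lemma~\ref{lem:aux}(iv), both $\deg\psi(B_i)$ and $[B_i\cap C:B_i\cap T^{(i)}]$ are bounded. In particular there are only $O(1)$ different $B_i$. If $B_i=B_{i'}=B$, the bound on the indices and Lemma~\ref{lem:arcs}(ii) give
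\[
\|B\|\ll|B\cap T^{(i)}\cap T^{(i')}|\le q^{\min(j_0,\delta(z_i,z_{i'}))}|B\cap G|.
\]
By \eqref{eq:G}, the exponent tends to infinity uniformly, including when $i=i'$. Since $S_i^*\subseteq I_{s_i}(z_i)$ and $s_i\ge j_0-e-1$, the narrow sets $S_i^*$ lie in $O(1)$ arcs whose levels tend to infinity. This proves the claim.

\smallskip
\emph{Step 2: sliding the broad components along $Z$.}
From here on the implied constants do not depend on $e$, nor on the new constant $\Lambda$ chosen below. Let $S^*$ be the union of the $S_i^*$ with $i$ broad. By Step 1, $|S^*|\ge\theta D$ for some $\theta>0$ independent of $e$. For $z\in S_i^*\subseteq S^*$ put $I(z)=I_{\beta-s_i-e}(z)$. This arc has level at least $j_0$, so it is a coset of its tangent group.

Consider the pairs $(z,v)$ with $z\in S^*$ and $v\in I(z)\cap S^*$, and give each the weight $1/|I(z)|$. Among the arcs $I(z)$ in which $S^*$ has density below $\theta/2$, the maximal ones are disjoint. So these arcs contain at most $\theta D/2$ points of $S^*$, and the total weight is at least $\theta^2D/4$. If $m(v)$ is the total weight of the pairs with second entry $v$, then
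\begin{equation}\label{eq:L2}
\sum_vm(v)^2\le\sum_{z,z'}\frac{|I(z)\cap I(z')|}{|I(z)||I(z')|}\le2\sum_{z'}\sum_{z:\,I(z)\subseteq I(z')}\frac1{|I(z')|}\le2D.
\end{equation}

Let $x=\lfloor X/\Lambda\rfloor$ and $W=\cl Y_x$. By Lemma~\ref{lem:closure}(iii), $\|W\|\ll\Lambda^gD$. The same lemma shows that the union $W_d$ of the $d$-dimensional components has $\deg W_d\ll\deg Y$, so that $\|W_d\|\ll D$. To a pair $(z,v)$ with $z\in S_i^*$ attach the variety $Y_i+v-z$, which contains $v$. We remove two kinds of pairs.

First remove those for which $v$ lies on a component of $W$ of dimension greater than $d$. By the maximality of $d$ there are $o(D)$ such $v$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, these pairs have weight $o(D)$.

Next remove those for which $Y_i+v-z\not\subseteq W$. For given $i$ and $v-z$ there are $O(\|Y_i\|/\Lambda)$ of them, by \eqref{eq:cut}. For given $i$, Lemma~\ref{lem:arcs}(ii) shows that $v-z$ lies in one of at most $q^e$ groups, each of order $|I(z)|$. So these pairs have weight $O(q^eD/\Lambda)$.

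Take $\Lambda$ large in terms of $e$. The remaining pairs have weight $\gg D$, and for each of them $Y_i+v-z$ is a component of $W_d$.

\smallskip
\emph{Step 3: double counting.}
Consider the triples $(z,v,z')$, where $(z,v)$ is a remaining pair, $z\in S_i^*$ and $z'\in S_i\setminus I_{s_i+1}(z)$. Give each the mass $1/(|I(z)|\,\|Y_i\|)$. The total mass is $\gg D$. To a triple attach
\[
(Y',v,y),\qquad Y'=Y_i+v-z,\quad y=z'+v-z.
\]
Here $Y'$ is a component of $W_d$, and $v,y\in Y'\cap C$.

Fix $(Y',v,y)$. A triple above it is determined by $z'$, and satisfies
\[
z'\in y+T_{j_0}(v),\qquad\delta(z',v)=\delta(z',z)\le s_i<j_0.
\]
Two such points $z'$ differ by an element of order at most $q^{b-j_0}$, so they lie in one arc of level $j_0$. They therefore have the same value $s=\delta(z',v)$. By Lemma~\ref{lem:arcs}, their difference lies in
\[
T_{j_0}(z')\cap T_{j_0}(v)=T_{\beta-s}(v).
\]
So there are at most $q^{b-\beta+s}$ triples above $(Y',v,y)$. Each has $|I(z)|=q^{b-\beta+s_i+e}\ge q^{b-\beta+s+e}$, so together they have mass at most $q^{-e}/\|Y'\|$. By Lemma~\ref{lem:aux}(iii), we conclude that
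\[
D\ll q^{-e}\sum_{Y'}\frac{|Y'\cap C|^2}{\|Y'\|}\ll q^{-e}\|W_d\|\ll q^{-e}D.
\]
This is false if $e$ was chosen large enough.
\end{proof}

\section{Hecke $L$-values modulo $p$}\label{S:L}

We use the Eisenstein--Kronecker series $\cE_{k,r}$ and $\cE_1=\cE_{1,0}$, whose properties are collected in the appendix. Choose integral ideals $\fa_1,\dots,\fa_h$, prime to $pq\ff$, that represent the ideal classes. Choose an $\cO$-generator $V$ of $E[\ff]$, and put
\[
\Phi_i(z)=\sum_{y\in(\cO/\ff)^\times}\ \sum_{T\in E[\fa_i]}\epsilon(y)\,\cE_{k,r}(z+yV+T),\qquad\cT=E[q^\infty]\setminus\{0\}.
\]
Let $F/\QQ_p$ be a finite extension containing $K$, the number $s_2$ of the appendix, and the values of $\Psi$, $\epsilon$ and $\epsilon_1$. We also require $E$ and the points of every $E[q^2\ff\fa_i]$ to be defined over $F$. Let $\FF$ be its residue field, and put $m_0=\ord_q(|\FF|-1)$. The Weil pairing gives $m_0\ge2$.

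Let $\mathcal R$ be the ring of functions in $F(E)$ whose poles are torsion points of order prime to $q$. By Lemmas~\ref{lem:poly} and~\ref{lem:E1}, $\Phi_i\in\mathcal R[\cE_1]$, and its values on $\cT$ are bounded and lie in an unramified extension of $F$. Also, $(\partial/\partial\bar z)^r\Phi_i$ is a non-zero multiple of the same sum formed with $\cE_{k,0}$, which is unbounded near $-V$. Since $\cT$ is dense in $E(\CC)$, it follows that $\Phi_i$ is not constant on $\cT$. So we may define
\[
\mu=\min_i\min_{Q,Q'\in\cT}\ord_p\big(\Phi_i(Q)-\Phi_i(Q')\big),\qquad\mu'=\ord_p(\bar\ff^{\,r}\ff^{-k}),\qquad C_\Psi=\mu+\mu'.
\]
Choose $\varrho,\varrho'\in F$ of valuations $\mu,\mu'$. Let $\gamma_i\in F$ be the value of $\Phi_i$ at a point of order $q$.

\begin{Lemma}\label{lem:R}
There are an integer $M\ge0$ and functions $R_i\in\FF(\Et)$ such that $(\Phi_i(p^MQ)-\gamma_i)/\varrho$ reduces to $R_i(Q)$ for all $Q\in\cT$. The poles of the $R_i$ have order prime to $q$ as torsion points, and some $R_i$, say $R_1$, is not constant.
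\end{Lemma}

\begin{proof}
Write $\Phi_i(p^Mz)$ as a polynomial in $\cE_1(p^Mz)$. Substitute for $\cE_1(p^Mz)$ the function $\cE_1(p^Mz)-p^M\cE_1(z)$, which lies in $\mathcal R$ by Lemma~\ref{lem:E1}(ii). We obtain $\Phi_i'\in\mathcal R$ with $\ord_p(\Phi_i'(Q)-\Phi_i(p^MQ))\ge M-O(1)$ on $\cT$. Take $M$ so large that this exceeds $\mu$. Then $(\Phi_i'-\gamma_i)/\varrho$ has integral values on $\cT$, so it is an integral function in the sense of the appendix. Let $R_i$ be its reduction. The last assertion follows from the definition of $\mu$.
\end{proof}

Let $\kappa\in\widehat\Gamma$ be such that $\fr^3$ divides $\fc=\fc(\kappa)$. For all but finitely many $\kappa$ this holds for some $\fr$. Given $i$ and a generator $Q$ of $E[\fc]$, choose $\alpha\in K$ such that $\Omega\alpha$ represents $V+p^MQ$ and the integral ideal $\fb=\alpha\ff\fc\fa_i$ is prime to $q$. Put
\[
\sigma(i,Q)=[\fb]\in\Cl(\fc),\qquad t_\kappa(i,Q)=\frac{\alpha^k\bar\alpha^{-r}}{\varrho'\,\Psi\kappa(\fb)}.
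\]
Neither depends on $\alpha$. Since $\Psi(\fb)$ generates the ideal $\fb^k\bar\fb^{-r}$, the number $t_\kappa(i,Q)$ is a $p$-adic unit. For $u\in\cO_q^\times$, and for $\lambda\in\widehat\Gamma$ with $\fc(\kappa\lambda)=\fc$, we have
\begin{equation}\label{eq:t}
\sigma(i,uQ)=[u]\sigma(i,Q),\qquad t_\kappa(i,uQ)=\epsilon_\kappa(u)t_\kappa(i,Q),\qquad t_{\kappa\lambda}=t_\kappa\cdot(\lambda\circ\sigma)^{-1}.
\end{equation}
Let $\cF$ be a $U_\fr$-stable set of representatives for the generators of $E[\fc]$ modulo $\mu_K$. Then $\sigma$ is a bijection from $\{1,\dots,h\}\times\cF$ to $\Cl(\fc)$. Call $\kappa$ \emph{good} if it satisfies \eqref{eq:good}.

\begin{Lemma}\label{lem:L}
Suppose that $\fr^3\mid\fc(\kappa)$.
\begin{itemize}
\item[(i)] We have $\ord_p\Lalg(\Psi\kappa)\ge C_\Psi$. The character $\kappa$ is good if and only if
\[
S(\kappa)=\sum_i\sum_{Q\in\cF}t_\kappa(i,Q)R_i(Q)\in\overline\FF_p
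\]
is non-zero.
\item[(ii)] If $j\equiv1\bmod q^{m_0}$, then $\fc(\kappa^j)=\fc(\kappa)$, and $\kappa^j$ is good if and only if $\kappa$ is good.
\end{itemize}
\end{Lemma}

\begin{proof}
The integral ideals prime to $\ff\fc$ in the class $\sigma(i,Q)$ are the ideals $\alpha'\ff\fc\fa_i$ for which $\Omega\alpha'$ represents a point $p^MQ+yV+T$, with $y\in(\cO/\ff)^\times$ and $T\in E[\fa_i]$. Each occurs once, and $(\Psi\kappa)^{-1}$ takes on it the value $\varrho't_\kappa(i,Q)\epsilon(y)\bar\alpha'^{\,r}\alpha'^{-k}$. Summing the Dirichlet series and continuing to $s=0$ gives
\[
\Lalg(\Psi\kappa)=\varrho'\sum_i\sum_{Q\in\cF}t_\kappa(i,Q)\Phi_i(p^MQ).
\]
As $\epsilon_\kappa$ is non-trivial on $U_\fr$, we may replace $\Phi_i$ by $\Phi_i-\gamma_i$. Now (i) follows from Lemma~\ref{lem:R}.

The powers of $|\FF|$ are dense in $1+q^{m_0}\ZZ_q$, so in (ii) we may take $j=|\FF|$. The $q$-primary part of $\epsilon_1$ is fixed by the $j$-th power map. Hence $\epsilon_{\kappa^j}$ and $\epsilon_\kappa$ have the same kernel. Frobenius commutes with $\cO$ and fixes $\Et[q^2]$, so it acts on $\Et[q^\infty]$ by some $\phi\in U$. Therefore
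\[
S(\kappa)^j=\sum_i\sum_{Q\in\cF}t_{\kappa^j}(i,Q)R_i(\phi Q)=\epsilon_{\kappa^j}(\phi)^{-1}S(\kappa^j).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{S:A}

The lower bound in Theorem~\ref{thmA} is Lemma~\ref{lem:L}(i). Both remaining assertions come from the following criterion.

\subsection{Cosets that contain a good character}

\begin{Prop}\label{prop:coset}
Consider a sequence of tuples $(\kappa,\cY,a,\xi)$, where $\cY\subset\widehat\Gamma$ is a finite subgroup and $\fc=\fc(\kappa\lambda)$ is the same for all $\lambda\in\cY$. Suppose that $\fr^a\mid\fc$, and that $(a,\xi,Q)$ is as in \S\ref{S:indep} and satisfies \eqref{eq:H}, for a generator $Q$ of $E[\fc]$. Suppose also that $\xi\in\fr^a\cO_q$, that $\cY$ kills $[\exp\xi]$, and that $\Nm\fc\ll D|\cY|$. Then, from some point on, $\kappa\cY$ contains a good character.
\end{Prop}

\begin{proof}
Suppose not, and pass to a subsequence on which $S(\kappa\lambda)=0$ for all $\lambda\in\cY$. Let $\cH\subseteq\Cl(\fc)$ be the annihilator of $\cY$. As $p\nmid|\cY|$, orthogonality and \eqref{eq:t} give
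\begin{equation}\label{eq:coset}
\sum_{i,\ Q\in\cF:\ \sigma(i,Q)\in\tau\cH}t_\kappa(i,Q)R_i(Q)=0\qquad\text{for all }\tau\in\Cl(\fc).
\end{equation}
We have $|\cH|\ll D$, and $[\exp\xi]\in\cH$ has order $D$. So this element generates a subgroup of bounded index. Fix a common multiple $n'$ of these indices and of $h$, and put $n=n'|\mu_K|$. Let $\alpha_i$ be the $|\mu_K|$-th power of a generator of $(\fa_i/\fa_1)^{n'}$. Let $\cM$ consist of $1$ and the solutions $\eta\in\cO_\fr^\times\setminus K$ of the equations $\eta^n\alpha_i=1$. Choose $a'=a-O(1)$ with $a'\le a-2$, such that every element of $1+\fr^a\cO_\fr$ has an $n$-th root in $1+\fr^{a'}\cO_\fr$.

Take $Q\in\cF$. Let $u$ be given by Theorem~\ref{thm:indep} for $(a',\xi,-Q)$, and put $Q_0=uQ\in\cF$. Write the pairs corresponding to the coset $\sigma(1,Q_0)\cH$ as $(i,yQ_0)$, with $y\in\cO_q^\times$ taken modulo $\fc$. The class $[y][\fa_i/\fa_1]$ lies in $\cH$, so its $n'$-th power is trivial in $\Cl(\fr^a)$. Hence $y^n\alpha_i\equiv1\bmod\fr^a$, and $y$ is congruent modulo $\fr^{a'}$ to a solution $\eta(i,y)$ of $\eta^n\alpha_i=1$. For $i=1$ and $y=\exp(t\xi)$ we take this solution to be $1$.

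Suppose that $\eta=\eta(i,y)$ lies in $K$. Then $\eta\fa_i=\fa_1$, so $i=1$ and $\eta\in\mu_K$. Since $y\in\eta U_\fr$, both $Q_0$ and $\eta Q_0$ lie in $\cF$, whence $\eta=1$. Thus $\eta(i,y)$ always lies in $\cM$. Define
\[
f_\eta(P)=\sum_{\eta(i,y)=\eta}t_\kappa(i,yQ_0)R_i(P+yQ_0).
\]
The poles of the term indexed by $(i,y)$ have $q$-primary part $-yQ_0$. This gives property (a) of Theorem~\ref{thm:indep}. All terms of $f_1$ have $i=1$, so their poles are disjoint. This gives (b), with $z_*$ any pole of $R_1$.

Finally, write $P\in\Et[\fr^{a'}]$ as $vQ_0$ with $v\in\fc\fr^{-a'}$. Then $1+v$ is congruent modulo $\fc$ to an element of $U_\fr$, and
\[
(1+v)yQ_0=yQ_0+\eta(i,y)P.
\]
So \eqref{eq:coset} for $\tau=\sigma(1,(1+v)Q_0)$ says that $\epsilon_\kappa(1+v)\sum_\eta f_\eta(\eta P)=0$. This is (c), and we have contradicted Theorem~\ref{thm:indep}.
\end{proof}

\subsection{Proof of part (i)}
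If there is no such $c$, then after exchanging $\fq$ and $\bar\fq$ if necessary, there is a sequence of characters $\kappa$ that are not good and have $m-2n\to\infty$. We have $\fc(\kappa)=\fq^m\bar\fq^{\,n+O(1)}$. Take $\fr=\fq$, and let $\cY$ be generated by $\kappa^{q^{m_0}}$. Then $|\cY|\gg q^m$. By Lemma~\ref{lem:L}(ii), all members of $\kappa\cY$ have the same $\fc$, and none is good.

Put $n'=\max(n,2)$ and $a=m-n'$, and identify $\cO_q$ with $\cO_\fq\times\cO_{\bar\fq}=\ZZ_q^2$. The root of unity $\kappa([\exp(0,q^2)])$ has order $q^{n'-2}$. As $\xi_1$ runs over the elements of valuation $a+2$, the value $\kappa([\exp(\xi_1,0)])$ runs over all roots of unity of that order. So $\kappa$ kills $[\exp\xi]$ for some $\xi=(\xi_1,q^2)$ with $\ord_q\xi_1=a+2$. Both components of $\xi Q$ have order $\asymp q^n$. Thus
\[
D\asymp q^n,\qquad|\cO\xi Q|\asymp D^2,\qquad N\asymp q^{m-n},\qquad\ell=2,\qquad\Nm\fc\asymp q^{m+n}.
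\]
Proposition~\ref{prop:coset} applies and gives a contradiction.

For $m,n\ge2$ there are $[\Gamma:U]q^{m+n-4}$ characters of conductor dividing $\fq^m\bar\fq^n$. So the number with exactly this conductor is a constant multiple of $q^{m+n}$ for $m,n\ge3$, and is always $O(q^{m+n})$. Of the $j+1$ pairs with $m+n=j$, the inequality in the theorem holds for $2j/3+O(1)$. The density is therefore $2/3$.\qed

\subsection{Proof of part (ii)}
Take $\fr=q\cO$. Through $\xi\mapsto[\exp\xi]$, regard $\Gamma$ as a lattice in $K_q$ containing $q^2\cO_q$. Choose a basis $e_1,e_2$ of $\Gamma$ and an integer $m_1\ge1$ such that $q^{m_1}\Gamma\subseteq q^2\cO_q$ and the compact set $\mathcal K=e_1+q^{m_1}\ZZ_qe_2$ lies in $K_q^\times\setminus\QQ_q$. Let $\mathcal X_n$ be the set of $\kappa$ such that $\kappa(e_2)$ has order $q^n$ and $\kappa(e_1)$ has order dividing $q^{n-m_1}$. It has $\gg q^{2n}$ elements, and it is a union of cosets of $\widehat\Gamma[q^{n-m_1}]$.

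The kernel of $\kappa\in\mathcal X_n$ is $\ZZ_q\gamma+q^n\Gamma$ for some $\gamma\in\mathcal K$. An ideal $\fd$ of $\cO_q$ inside this kernel satisfies $\gamma^{-1}\fd\subseteq\ZZ_q+q^{n-O(1)}\cO_q$, and hence $\fd\subseteq q^{n-O(1)}\cO_q$. It follows that
\[
q^{n+O(1)}\cO\subseteq\fc(\kappa)\subseteq q^{n-O(1)}\cO.
\]

We claim that there is $a_0$ such that, for all large $n$ and $a=\lceil n/3\rceil+a_0$, every coset $\kappa\widehat\Gamma[q^a]\subseteq\mathcal X_n$ contains a good character. Otherwise there is a sequence of cosets without one, with $3a-n\to\infty$ and $a\le n/2$. Let $\cY$ be generated by $\widehat\Gamma[q^a]$ and $\kappa^{q^{m_0}}$, so that $|\cY|\asymp q^{n+a}$. Twisting by $\widehat\Gamma[q^a]$ does not change $\fc(\kappa)$. By Lemma~\ref{lem:L}(ii), all members of $\kappa\cY$ have the same $\fc$, and none is good. The element $\xi=q^{a+m_1}\gamma$ is killed by $\cY$, and
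\[
D\asymp q^{n-a},\qquad|\cO\xi Q|\asymp D^2,\qquad N=q^{2a},\qquad\ell=a+O(1),\qquad\Nm\fc\asymp q^{2n}.
\]
This contradicts Proposition~\ref{prop:coset}, and the claim follows.

If $\kappa\in\mathcal X_n$ is good, so are the $q^a$ characters $\kappa^j$ with $j\equiv1\bmod q^{n-a}$, and they lie in the same coset. There are $\gg q^{2n-2a}$ cosets. Hence there are $\gg q^{2n-a}\gg q^{5n/3}$ good characters of order $q^n$.\qed

\section{Proof of Theorem~\ref{thmB}}\label{S:B}

Now $p$ splits and is prime to $\ff$. So $\mu'=0$, and we must show that $\mu=0$. Let $\mathfrak p$ be the prime of $K$ below the chosen place. Let $\alpha$ generate $\bar{\mathfrak p}^{\,m}$ for a large $m\ge2$. Then $\ord_p\alpha=0$ and $\ord_p\bar\alpha=m$, and $E[\alpha]$ is cyclic of order $p^m$ and injects into $\Et$. Below, $z$ runs over the non-zero torsion points of order prime to $p$. Congruences are modulo elements of positive valuation, and $x,y$ are the Weierstrass coordinates.

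For $0\ne T\in E[\alpha]$, the addition formula for the Weierstrass $\zeta$-function gives
\[
\cE_1(z+T)=e_T+\cE_1(z)+\lambda_T(z),\qquad\lambda_T=\frac{y-y(T)}{x-x(T)},
\]
with $e_T$ constant. The function $\lambda_T$ is integral, and its reduction has poles exactly at $0$ and $-T$. Put $e_0=\lambda_0=0$ and $c_T=-\bar\alpha e_T$. Lemma~\ref{lem:E1}(i) with $n=p^m$ shows that $c_T$ is integral and that
\[
c_T\equiv-\alpha^{-1}\,\partial h_T/h_T.
\]
Since $h_{T+T'}/(h_Th_{T'})$ is a $p^m$-th power, the reduction of $c_T$ is additive in $T$. As $m\ge2$, it follows that $\sum_Tc_T^r\equiv0$, where $0^0=1$. If $T$ generates $E[\alpha]$, then $c_T$ is a unit. For otherwise the reduction of $h_T$ would be a $p$-th power, which would force $p^{m-1}T=0$ in $\Et$.

The series defining $\cE_{k,r}$ gives $\alpha^k\cE_{k,r}(\alpha z)=\bar\alpha^r\sum_{T\in E[\alpha]}\cE_{k,r}(z+T)$. By Lemma~\ref{lem:poly} and Taylor's formula, the right side equals a constant plus
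\[
\sum_T\sum_{j=0}^r\binom rjc_T^j\,\bar\alpha^{r-j}\,\cP_{k,r-j}\big(\cE_1(z)+\lambda_T(z);z+T\big).
\]
The values of $\cP_{k,r-j}$ here are bounded independently of $m$, $T$ and $z$. So for large $m$ only the terms with $j=r$ matter. For $k=1$, the term $(\sum_Tc_T^r)\cE_1(z)$ is congruent to a constant by Lemma~\ref{lem:E1}(iii). Therefore
\[
\alpha^k\cE_{k,r}(\alpha z)\equiv\text{const}+H(z),\qquad
H(z)=\begin{cases}\sum_Tc_T^r\,\lambda_T(z)&\text{if }k=1,\\[2pt] \sum_Tc_T^r\,\big((-\partial)^{k-2}x\big)(z+T)&\text{if }k\ge2.\end{cases}
\]
On the ordinary curve $\Et$, the derivation $\partial^p$ is a non-zero multiple of $\partial$. Since $\partial x\ne0$, no $\partial^jx$ is constant, and so each has a pole at $0$. In both cases, then, the reduction of $H$ has all its poles in $E[\alpha]$, and it has a pole at each generator of $E[\alpha]$.

Consequently $\alpha^k\Phi_i(\alpha Q)$, for $Q\in\cT$, is congruent to a constant plus a linear combination of translates of $H$, evaluated at $Q$. The coefficients are roots of unity, and the translations are by distinct points of order prime to $p$. The reductions of these translates have disjoint sets of poles, so the combination is integral with non-constant reduction. Since $\alpha$ permutes $\cT$, this gives $\mu=0$.\qed

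\appendix
\section{Eisenstein--Kronecker series}

Let $\mathrm A=|\Omega|^2\sqrt{|d_K|}/2\pi$ and $\partial=d/dz$. For $z\notin\Omega\cO$, define by analytic continuation
\[
\cE_{k,r}(z)=\frac{(k-1)!}{\mathrm A^r}\sum_{\omega\in\Omega\cO}\frac{(\bar z+\bar\omega)^r}{(z+\omega)^k|z+\omega|^{2s}}\bigg|_{s=0}.
\]
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Omega\cO$. The quasi-periods of $\zeta$ are $s_2\omega+\bar\omega/\mathrm A$, where $s_2$ is algebraic because $E$ has complex multiplication. Put $\theta(z)=e^{-s_2z^2/2}\sigma(z)$. A theorem of K.~Bannai and S.~Kobayashi \cite[Theorem~1.17]{BK} states that
\begin{equation}\label{eq:BK}
e^{-w\bar z/\mathrm A}\frac{\theta(z+v+w)}{\theta(z+v)\theta(w)}=\frac1w+\sum_{k\ge1,\ r\ge0}(-1)^{k+r-1}\cE_{k,r}(z)\frac{v^{k-1}}{(k-1)!}\frac{w^r}{r!}.
\end{equation}
In particular $\cE_1(z):=\cE_{1,0}(z)=\zeta(z)-s_2z-\bar z/\mathrm A$. Let $F_0$ be a number field containing $s_2$ over which $E$ is defined.

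\begin{Lemma}\label{lem:poly}
There are polynomials $\cP_{k,r}(Y;z)\in F_0[\wp(z),\wp'(z)][Y]$ with $\cE_{k,r}(z)=\cP_{k,r}(\cE_1(z);z)$. They satisfy
\[
\cP_{1,0}=Y,\qquad\cP_{k,0}=(-\partial)^{k-2}(\wp+s_2)\quad(k\ge2),\qquad\frac{\partial\cP_{k,r}}{\partial Y}=-r\,\cP_{k,r-1}\quad(r\ge1).
\]
\end{Lemma}

\begin{proof}
Since $\partial^2\log\theta=-\wp-s_2$, the left side of \eqref{eq:BK} is the value at $Y=\cE_1(z)$ of
\[
\frac{e^{wY}}{\theta(w)}\exp\Big(-\sum_{j\ge2}\partial^{j-2}(\wp+s_2)(z)\,\frac{(v+w)^j-v^j}{j!}\Big).
\]
Define the $\cP_{k,r}$ by expanding this series as in \eqref{eq:BK}. Differentiation in $Y$ multiplies the series by $w$.
\end{proof}

Call a rational function on $E$ over $\overline\QQ_p$ \emph{integral} if it is regular at the generic point of the special fibre of the smooth model. By normality it is then regular away from the closure of its poles, and there evaluation commutes with reduction. Every non-zero function has a constant multiple that is integral with non-zero reduction, and $\partial$ preserves integrality.

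\begin{Lemma}\label{lem:E1}
Let $n\ge1$.
\begin{itemize}
\item[(i)] For $T\in E[n]$, let $h_T$ be integral with non-zero reduction and with divisor $n(-T)-n(0)$. Then $\cE_1(z+T)-\cE_1(z)=\partial h_T/(nh_T)$.
\item[(ii)] The function $\cE_1(nz)-n\cE_1(z)$ lies in $F_0(E)$, and its poles lie in $E[n]$.
\item[(iii)] Let $P,P'$ be non-zero torsion points of order prime to $p$. Then $\cE_1(P)\in F_0(P)$, and both $\cE_1(P)-\cE_1(P')$ and $2\cE_1(P)$ are $p$-integral.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) and (ii), take the logarithmic derivatives of
\[
\frac{\sigma(z+T)^n}{\sigma(z)^{n-1}\sigma(z+nT)}\qquad\text{and}\qquad\frac{\sigma(nz)}{\sigma(z)^{n^2}},
\]
where $T$ is lifted to $\CC$. For (iii), apply (i) at $z=P'$ with $T=P-P'$ and $p\nmid n$. Then take $P'=-P$ and use that $\cE_1$ is odd.
\end{proof}

\end{document}
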